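\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{The Simple Genetic Algorithm Need Not Converge:\\ Universal Dynamics at Every Mutation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vose conjectured that the infinite population model of the simple genetic algorithm always converges to a fixed point when bits mutate independently at a rate below $1/2$. We show that this fails for every mutation rate in $(0,1/2)$, for every positive crossover rate, and for one-point, multi-point and uniform crossover alike. In each case, any smooth flow on a closed manifold is reproduced to any prescribed accuracy on an attracting invariant manifold, for all sufficiently long strings and an open set of positive fitness functions. In particular, the algorithm can have attracting invariant circles without fixed points, as well as chaotic attractors. The proof uses selection to turn long blocks of bits into a few effective types, and then prescribes the slow drift of the effective map along a manifold of fixed or almost fixed points.
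\end{abstract}

\noindent\textbf{Keywords:} simple genetic algorithm, selection--mutation--recombination maps, slow manifolds, realization of vector fields.

\noindent\textbf{MSC2020:} 68W50, 37D10, 37N25, 92D10.

\section{Introduction}
\label{sec:intro}

This article is concerned with the infinite population model of the \textit{simple genetic algorithm (SGA)} \cite{VL,Vose}. The model is a map
\begin{equation}
\label{eq:sga}
p \mapsto G(p) = \mathcal R(\mathcal F(p))
\end{equation}
on probability distributions over bit strings of length $\ell$. Here $\mathcal F$ is selection in proportion to a fixed fitness function $f$. The reproduction operator $\mathcal R$ consists of crossover at rate $\chi$, followed by independent mutation of each bit at rate $\mu$. A finite population evolves by sampling its next generation from $G(p)$, so $G$ also determines the algorithm that is actually run \cite{NV}.

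The map $G$ is called \textit{focused} if all of its orbits converge. This hypothesis underlies the standard picture of a large population, which spends most of its time near fixed points of $G$ and occasionally jumps between them \cite{Vose}. Vose conjectured that $G$ is focused whenever mutation is bitwise with rate below $1/2$; see \cite{Vose} and the discussions in \cite{RR,WA,WB}.

\

Convergence is known without crossover, where it follows from the Perron--Frobenius theorem. Linear fitness functions were treated in \cite{VW}, and generic hyperbolicity of fixed points in \cite{HG}. In the other direction, Wright and Bidwell \cite{WB} found cycles numerically, but for mutation and crossover distributions unlike those used in practice. Wright and Agapie \cite{WA} obtained cycles and chaos by letting the mutation rate depend on the population. Cycles are also known in the diploid models of population genetics \cite{Akin,Hastings,Hofbauer}. There fitness is attached to pairs of strings, so that the fitness of one string depends on the population, a mechanism which \eqref{eq:sga} lacks. To our knowledge, no counterexample with bitwise mutation and a standard crossover operator has been published.

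\

We disprove the conjecture for \textit{all} non-trivial values of the rates. Fix any $\mu \in (0,1/2)$, any $\chi \in (0,1]$, and either $k$-point or uniform crossover. We show that the choice of string length and fitness function alone makes $G$ follow an arbitrary flow on an attracting invariant manifold. The remaining cases $\chi = 0$ and $\mu = 1/2$ are focused, so the classification by rates $\mu \in (0,1/2]$, $\chi\in[0,1]$ is complete.

Since $\mu$ and $\chi$ are given, the problem has no small parameter, and we create one through the fitness function. If only strings with prescribed block sums are viable, then $G$ reduces for long blocks to a map on a few types with Gaussian transition weights. For $k$-point crossover this is a two-locus model. We arrange for it to have a manifold of fixed points, along which rare mutants generate an arbitrary slow drift. For uniform crossover it is a version of the infinitesimal model of quantitative genetics \cite{BEV}. There we construct a critical subsystem whose copies can be coupled in one direction only.

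Realizing prescribed vector fields on invariant manifolds is an established method for parabolic equations and neural networks \cite{FN,Polacik,Vakulenko}. Normal hyperbolicity was applied to selection and recombination in \cite{NHB}, where it yields convergence under weak selection. We use the slow manifold theorem for maps in the form given in \cite{JK}, which rests on \cite{NS}.

\

The article is organized as follows. Section \ref{sec:setting} introduces the model and two families of limiting maps. The main results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:applications} gives applications to chaos and to finite populations, and Section \ref{sec:outlook} lists open questions.

\section{The model and its limiting maps}
\label{sec:setting}

\subsection{The simple genetic algorithm}

We write strings as $x \in \{-1,1\}^\ell$ and set $\lambda := 1 - 2\mu$. The symbol $\propto$ denotes equality up to a normalizing factor. Selection is given by $\mathcal F(p)(x) \propto f(x)p(x)$.

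The distribution $\mathcal R(q)$ is the law of the following child. Draw parents $x,y$ independently from $q$, and draw a \textit{mask} $W \subseteq \{1,\ldots,\ell\}$. Copy the bits of $y$ on $W$ and those of $x$ elsewhere. Then flip each bit independently with probability $\mu$. With probability $1-\chi$ the mask is empty, and otherwise it is drawn by one of two rules:
\begin{itemize}
\item \textit{$k$-point crossover}, $k \geq 1$: cut the string at $k$ distinct gaps chosen uniformly at random, and let $W$ consist of every second segment;
\item \textit{uniform crossover}: let $W$ be a uniformly random subset.
\end{itemize}
Our results concern positive fitness functions. In the proofs we also allow $f \geq 0$ with $f \neq 0$, for which $G$ is still a smooth self-map of the open simplex.

\subsection{Attracting manifolds and universality}

A closed $C^1$ submanifold $\Sigma$ is \textit{normally attracting} for a map $G$ if $G$ restricts to a diffeomorphism of $\Sigma$ and the following holds for some $n$. At each $z \in \Sigma$, the map induced by $DG^n(z)$ on the normal space has norm less than $\min\{1, \|(DG^n|_{T_z\Sigma})^{-1}\|^{-1}\}$. For an invariant manifold of a flow, we apply this definition to the time-one map.

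\begin{definition}
\label{def:carry}
\textup{(Universality)} A target is a triple $(M,X,\delta)$ consisting of a closed manifold, a smooth vector field on it and a number $\delta > 0$. Let $\Phi_X$ be the time-one map of $X$.

A map $G$ carries the target if there are a $C^1$ embedding $\iota$ of $M$ with normally attracting image and an integer $n \geq 1/\delta$ such that
\[
\operatorname{dist}_{C^1}\left(\iota^{-1} \circ G^n \circ \iota, \, \Phi_X\right) < \delta .
\]
A vector field carries the target if the same holds for its flow, with $G^n$ replaced by the time-$T$ map for some $T>0$. A family of maps or vector fields is universal if each target is carried by one of its members.
\end{definition}

Besides the centre manifold theorem with parameters \cite{Kuznetsov}, we need two known results.

\begin{itemize}
\item[(P)] \textit{Persistence} (\cite{HPS}; see \cite{BLZ} for the non-invertible case). A normally attracting manifold $\Sigma$ attracts a neighbourhood. Every map $\tilde G$ which is sufficiently $C^1$-close to $G$ near $\Sigma$ has exactly one invariant manifold $C^1$-close to $\Sigma$. It is normally attracting, and tends to $\Sigma$ in $C^1$ as $\tilde G \to G$. In particular, carrying a given target is a $C^1$-open property.
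\item[(S)] \textit{Slow manifolds} (\cite[Section 2.2 and Theorem 3.1]{JK}; \cite{Fenichel} for vector fields). Let $G_\eps(z)$ be smooth in $(z,\eps)$. Let $S$ be a compact piece of a manifold of fixed points of $G_0$ whose non-trivial multipliers lie in the open unit disc. Then $S$ perturbs to a locally invariant attracting manifold, with any prescribed finite smoothness in the base point and in $\eps$. On it the map is $z \mapsto z + \eps \Pi\, \partial_\eps G_\eps(z)|_{\eps=0} + O(\eps^2)$, where $\Pi$ projects onto $TS$ along the stable subspace.
\end{itemize}

\begin{remark}
\label{rem:triangular}
Suppose that $\Sigma$ is normally attracting inside a locally invariant manifold $S$. Suppose also that the directions normal to $S$ are contracted, at a faster exponential rate than all directions tangent to $\Sigma$. Then $\Sigma$ is normally attracting in the whole space, because the normal derivative is block triangular.
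\end{remark}

\subsection{Two families of limiting maps}

We call a matrix \textit{Gaussian} if its entries are $\exp(-|s_j - s_{j'}|^2)$ for affinely independent points $s_j$ of a Euclidean space.

\begin{definition}
\textup{(Two-locus maps)} Let $r \in (0,1]$. A two-locus map acts on distributions $q$ on a product of two finite sets, with marginals $q_1$ and $q_2$, by
\begin{equation}
\label{eq:twolocus}
\bar q \propto f \cdot (K_1 \otimes K_2)\big( (1-r) q + r\, q_1 \otimes q_2 \big) ,
\end{equation}
where $f$ is a positive function and $K_1,K_2$ are Gaussian matrices.
\end{definition}

\begin{definition}
\textup{(Midparent maps)} Let $\gamma \in (0,1/2)$. A midparent map acts on distributions $q$ on a finite subset $Z$ of a Euclidean space by
\begin{equation}
\label{eq:midparent}
\bar q(z) \propto f(z) \sum_{x,y \in Z} e^{z\cdot x + z \cdot y - \gamma\, x\cdot y}\, q(x) q(y) ,
\end{equation}
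where $f$ is a positive function.
\end{definition}

\section{Main results}
\label{sec:results}

Throughout, the crossover rule is $k$-point crossover for a fixed $k \geq 1$, or uniform crossover.

\begin{thm}
\label{thm:main}
\textup{(Universality of the SGA)} Fix the crossover rule, $\mu \in (0,1/2)$ and $\chi \in (0,1]$. For every target there is an $\ell_0$ with the following property. For each $\ell \geq \ell_0$, the positive fitness functions on $\{-1,1\}^\ell$ for which $G$ carries the target form a non-empty open set.
\end{thm}

\begin{thm}
\label{thm:focused}
\textup{(Failure of Vose's conjecture)} Fix the crossover rule, $\mu \in (0,1/2]$ and $\chi \in [0,1]$. The map $G$ is focused for all string lengths and all positive fitness functions if and only if $\chi = 0$ or $\mu = 1/2$.

In every other case, for all large $\ell$ there is a non-empty open set of fitness functions for which $G$ has an attracting invariant circle without fixed points. No orbit in the open basin of this circle converges.
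\end{thm}

Theorem \ref{thm:main} is the combination of the following three statements.

\begin{proposition}
\label{prop:twolocus}
For each $r \in (0,1]$, the two-locus maps are universal.
\end{proposition}

\begin{proposition}
\label{prop:midparent}
For each $\gamma \in (0,1/2)$, the midparent maps are universal.
\end{proposition}

In both propositions the invariant manifolds lie in the open simplex, and this is understood from now on.

\begin{proposition}
\label{prop:lift}
\textup{(Lifting to bit strings)} Let $\mu \in (0,1/2)$ and $\chi \in (0,1]$, and let $(M,X,\delta)$ be a target with $\delta$ sufficiently small, depending on $M$, $X$ and $\mu$. Suppose that the target is carried by
\begin{enumerate}
\item[(i)] a two-locus map with $r = \chi/2$, in the case of $k$-point crossover;
\item[(ii)] a midparent map with $\gamma = \lambda/2$, in the case of uniform crossover.
\end{enumerate}
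Then for all large $\ell$ there is a positive fitness function for which $G$ carries the target.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

Section \ref{sub:prep} collects two general lemmas. The three propositions are proved in Sections \ref{sub:twolocus}--\ref{sub:lift}, which are independent of one another. The theorems are deduced in Section \ref{sub:final}.

\subsection{Preparatory results}
\label{sub:prep}

\begin{lemma}
\label{lem:transfer}
Let a smooth vector field $Y$ carry a target on $\Sigma$, and let $U$ be a neighbourhood of $\Sigma$. Let $G_\eps$ have a locally invariant manifold $S_\eps$, parameterized by $U$, on which it takes the form
\[
g_\eps(x) = x + \eps \big(Y(x) + o(1)\big) \quad \text{in } C^1(U), \qquad \eps \to 0^+ .
\]
Assume that the directions normal to $S_\eps$ are contracted at an exponential rate independent of $\eps$. Then $G_\eps$ carries the target for all small $\eps>0$. The same holds for vector fields which restrict to $\eps(Y + o(1))$.
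\end{lemma}

\begin{proof}
Let $T$ be as in Definition \ref{def:carry} and $n = \lfloor T/\eps \rfloor$. By Gronwall's inequality, $g_\eps^n$ converges in $C^1$ near $\Sigma$ to the time-$T$ map of $Y$. By (P), $g_\eps^n$ has a normally attracting manifold $\Sigma_\eps$ which tends to $\Sigma$. The manifold $g_\eps(\Sigma_\eps)$ is also invariant under $g_\eps^n$ and $C^1$-close to $\Sigma$, so it equals $\Sigma_\eps$. Since $Dg_\eps \to I$, Remark \ref{rem:triangular} applies. Finally, $n \to \infty$. The proof for vector fields is the same.
\end{proof}

The next lemma is in the spirit of the realization results in \cite{FN,Vakulenko}. Cubes of vectors are taken componentwise.

\begin{lemma}
\label{lem:cubic}
Polynomial vector fields are universal. For each fixed $c \neq 0$, so are the networks
\begin{equation}
\label{eq:network}
\dot u = c\, u^3 + J u + b, \qquad u \in \R^K ,
\end{equation}
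where the dimension $K$, the matrix $J$ and the vector $b$ are arbitrary.
\end{lemma}

\begin{proof}
Embed $M$ in some $\R^d$, and extend $X$ to a tubular neighbourhood with strong contraction along the normal fibres. By (P), a sufficiently good polynomial approximation carries the target.

Next we reduce the degree to two. For each monomial $x^\alpha$ with $|\alpha| \geq 2$, up to the degree of the field, introduce a variable $w_\alpha$ and an equation $\dot w_\alpha = -\Lambda(w_\alpha - x_i w_{\alpha - e_i})$. Here $i$ is an index with $\alpha_i>0$, and $w_{e_j} := x_j$. Replace $x^\alpha$ by $w_\alpha$ in the equations for $x$. After division by $\Lambda$, the fast Jacobian is triangular with diagonal entries $-1$, and the critical manifold is $\{w_\alpha = x^\alpha\}$. By (S) and Lemma \ref{lem:transfer}, this quadratic field carries the target for large $\Lambda$.

Now let $Y(x)$ be a quadratic field carrying the target. Cubes of affine functions span the polynomials of degree at most three. We can therefore write $Y(x)/c - x^3 = \sum_j v_j (a_j \cdot x + \theta_j)^3$ with vectors $v_j$. Split each term as
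\[
-\tfrac13 v_j (a_j \cdot x + \theta_j)^3 + \tfrac16 v_j (2a_j \cdot x + 2\theta_j)^3 ,
\]
and note that $-\frac13 v_j a_j^\top + \frac16 v_j (2a_j)^\top = 0$. Together with the term $x^3$, this gives matrices $A,C$ and a vector $\theta$ such that
\[
Y(x) = c\, C (Ax + \theta)^3, \qquad CA = I .
\]
The system $\dot u = c u^3 - \Lambda (I - AC)(u - \theta)$ has the form \eqref{eq:network}. As $\Lambda \to \infty$ it has the attracting critical manifold $\{u = Ax + \theta\}$, with projection $AC$ and reduced equation $\dot x = Y(x)$. Apply (S) and Lemma \ref{lem:transfer} once more.
\end{proof}

\subsection{Proof of Proposition \ref{prop:twolocus}}
\label{sub:twolocus}

By Lemma \ref{lem:cubic} and an affine change of coordinates, the target is carried by a smooth vector field $Y$ on the open simplex of distributions $\xi$ on some set $\{0,\ldots,d\}$. Fix a compact ball $U$ in this open simplex whose interior contains the invariant manifold. We write $\circ$ for the componentwise product and $\langle R \rangle$ for the sum of the components of $R$. Scalars are identified with constant vectors.

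The first locus has alleles $0,\ldots,d$. The second has a common allele $*$ and finitely many rare alleles $j$. Choose vectors $w_j \in \R^{d+1}$, numbers $a_j > 0$, and a symmetric matrix $\kappa$ with zero diagonal and positive off-diagonal entries, such that
\begin{equation}
\label{eq:H}
H(\xi) := \operatorname{diag}(w_j \cdot \xi) - \kappa \quad \text{is positive definite for all } \xi \in U .
\end{equation}
For $0 < \eps \leq \theta \ll 1$, let $K_2$ be the symmetric matrix with unit diagonal and
\[
K_2(*,j) = \eps a_j, \qquad K_2(j,j') = \theta \kappa_{jj'} \quad (j \neq j'),
\]
and set $f(\cdot,*) = 1$ and $f(\cdot,j) = 1 - \theta w_j$. For the moment take $K_1 = I$.

\subsubsection*{The reduced map}

Use the coordinates $\xi = q(\cdot,*)/q_2(*)$ and $R_j = q(\cdot,j)/q_2(*)$, and put $L_\xi R := (1-r)R + r \langle R \rangle \xi$. Expanding \eqref{eq:twolocus} for fixed $\theta$ gives
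\begin{equation}
\label{eq:expanded}
\begin{split}
\bar \xi &= \xi + r \sum_j \big(R_j - \langle R_j \rangle \xi\big) + O(|R|^2 + \eps^2), \\
\bar R_j &= (1 - \theta w_j) \circ \Big( \eps a_j \xi + L_\xi R_j + \theta \sum_{j'} \kappa_{jj'} L_\xi R_{j'} \Big) + O(|R|^2 + \eps^2) .
\end{split}
\end{equation}
For $\eps = 0$, the set $\{R = 0\}$ consists of fixed points. A slow manifold $R_j = \eps \rho_j(\xi) + O(\eps^2)$ must satisfy
\begin{equation}
\label{eq:rho}
\rho_j = (1 - \theta w_j) \circ \Big( a_j \xi + L_\xi \rho_j + \theta \sum_{j'} \kappa_{jj'} L_\xi \rho_{j'} \Big) .
\end{equation}
Write $\rho_j = \theta^{-1} \nu_j \xi + D_j$ with $\nu_j \in \R$ and $\langle D_j \rangle = 0$. Then \eqref{eq:rho} becomes a linear system for $(\nu,D)$ whose coefficients are smooth up to $\theta = 0$. At $\theta=0$ it reads
\[
r D_j = \Big(a_j + \sum_{j'} \kappa_{jj'} \nu_{j'}\Big) \xi - \nu_j\, w_j \circ \xi .
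\]
Summing components shows that this system has the unique solution
\[
\nu = H(\xi)^{-1} a, \qquad r D_j = - \nu_j\, \xi \circ (w_j - w_j \cdot \xi) .
\]
A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse, so all $\nu_j$ are positive. Hence for small $\theta$, equation \eqref{eq:rho} has a smooth and strictly positive solution on $U$.

The Jacobian $\partial \bar R/\partial R$ at $R=0$, $\eps = 0$ is a non-negative matrix. By \eqref{eq:rho} it decreases every component of the positive vector $\rho$ strictly, so its spectral radius is less than one. Thus (S) applies, and the map on the slow manifold is
\[
\bar \xi = \xi + \eps Y_\theta(\xi) + O(\eps^2), \qquad Y_\theta = r \sum_j D_j .
\]
As $\theta \to 0$, the field $Y_\theta$ converges in $C^1(U)$ to
\begin{equation}
\label{eq:drift}
Y_0(\xi) = - \sum_j \big(H(\xi)^{-1}a\big)_j \; \xi \circ (w_j - w_j \cdot \xi) .
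\end{equation}

\subsubsection*{Density of the drifts}

We claim that the fields \eqref{eq:drift} are dense in the $C^1$ vector fields on $U$. By continuity we may allow zero entries in $a$ and $\kappa$. The family is then closed under addition, by taking disjoint sets of rare alleles.

Let $u,v \in \R^{d+1}$, where $u$ has positive components. For large $\Lambda$, take two rare alleles with
\[
w_1 = \Lambda^{-2} u, \quad w_2 = \Lambda^4 - \Lambda^3 v, \quad \kappa_{12} = 1, \quad a_1 = \Lambda^{-1}, \quad a_2 = 0 .
\]
Then $\det H = \Lambda^2 (u\cdot\xi)(1 + O(\Lambda^{-1}))$, so \eqref{eq:H} holds. Moreover,
\[
\nu_1 = \frac{\Lambda}{u \cdot \xi}\big(1 + O(\Lambda^{-1})\big), \qquad \nu_2 = \frac{\Lambda^{-3}}{u\cdot \xi}\big(1 + O(\Lambda^{-1})\big) .
\]
The first term of \eqref{eq:drift} tends to zero as $\Lambda \to \infty$, and $Y_0$ converges in $C^1(U)$ to
\[
\frac{\xi \circ (v - v\cdot \xi)}{u \cdot \xi} .
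\]
The functions $1/(u\cdot \xi)$ span a dense subspace of $C^1(U)$. Indeed, with $u = 1 + s u'$, their derivatives in $s$ at $s=0$ give all powers of $u' \cdot \xi$, and these span the polynomials. Finally, every vector field $Y$ on $U$ equals $\xi \circ (g - g\cdot \xi)$ with $g_i = Y_i/\xi_i$. This proves the claim.

Choose positive data $a,\kappa$ and vectors $w_j$, and then $\theta$, so that $Y_\theta$ is close enough to $Y$ to carry the target. By Lemma \ref{lem:transfer}, the map carries the target for small $\eps$.

\subsubsection*{The kernels}

A symmetric matrix with zero diagonal consists of the squared distances of affinely independent points if its quadratic form is negative definite on $\{c : \langle c \rangle = 0\}$ \cite{Schoenberg}. On this subspace, the matrix with entries $-\log K_2$ has the quadratic form
\[
\Big(\log \tfrac1\theta - 2 \log \tfrac1\eps\Big) c_*^2 - \log \tfrac1\theta \sum_j c_j^2 + O(|c|^2) \leq - \log\tfrac1\theta\, |c|^2 + O(|c|^2) ,
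\]
where the error depends only on $a$ and $\kappa$. Hence $K_2$ is Gaussian, provided that $\theta$ was chosen small enough. The identity matrix is a limit of Gaussian matrices, so by (P) we may replace $K_1 = I$ by a Gaussian matrix. \qed

\subsection{Proof of Proposition \ref{prop:midparent}}
\label{sub:midparent}

Write $B(z;x,y)$ for the exponential in \eqref{eq:midparent}, and define
\[
b_q(z) := \sum_{x,y} B(z;x,y) q(x)q(y), \qquad A_q(z,x) := \frac{q(x) \sum_y B(z;x,y) q(y)}{b_q(z)} .
\]
The stochastic matrix $A_q$ gives the law of a parent of a child of type $z$; compare the ancestral process in \cite{HRWB}. We regard $\log q$ as a function on $Z$ modulo constants. In these coordinates the map is $\log q \mapsto \log f + \log b_q$, and its derivative is $2A_q$.

\subsubsection*{A critical cell}

A \textit{cell} has the four types $\pm1, \pm t$, where $t>1$, with
\[
B(z;x,y) = e^{D(zx + zy - \gamma xy)}, \qquad f(\pm 1) = 1, \qquad f(\pm t) = \eta .
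\]
After the types are multiplied by $\sqrt D$, this is a midparent map. It commutes with $z \mapsto -z$. Let $m$ denote the mean of $q$.

\begin{lemma}
\label{lem:cell}
There are $t > 1$ and $\eta, D > 0$ for which the cell has a positive symmetric fixed point $q_0$ with the following properties.
\begin{enumerate}
\item[(i)] The eigenvalues of $A_{q_0}$ are $1$, $1/2$, and two of modulus less than $1/4$.
\item[(ii)] The mean $m$ is a coordinate on a symmetric centre manifold $m \mapsto q_m$. If $D$ is replaced by $D+e$, the reduced map is
\[
\bar m = m + c_1 e m + c_3 m^3 + O(m^4 + |e| m^2 + e^2 |m|), \qquad c_1 c_3 \neq 0 .
\]
\item[(iii)] Let $\pi_m$ be the stationary distribution of $A_{q_m}$, and let $\zeta_m$ be a left eigenvector for the eigenvalue near $1/2$. Then $\zeta_0$ and $\dot \pi := \partial_m \pi_m |_{m=0}$ are odd in $z$ and linearly independent.
\end{enumerate}
\end{lemma}

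\begin{proof}
First let $\eta = 0$. The types $\pm t$ then contribute two zero multipliers. On the types $\pm1$, put $m = \tanh u$. The map becomes
\[
\bar u = \tfrac12 \big( L(2D + 2u) - L(2D - 2u) \big), \qquad L(s) := \log(\cosh s + c), \quad c := e^{2\gamma D} .
\]
With $s = 2D$, the multiplier $2L'(s)$ equals one exactly when
\[
\tfrac12 e^{(1-\gamma)s} - \tfrac32 e^{-(1+\gamma)s} = 1 .
\]
The left side has positive derivative and runs from $-1$ to $\infty$ on $s \geq 0$. So the multiplier crosses one transversally at a unique $D>0$. The cubic coefficient is
\[
\tfrac43 L'''(s) = \tfrac43 \, \frac{\sinh s \,(c^2 - c \cosh s - 2)}{(\cosh s + c)^3} .
\]
It is negative, because $\cosh s > c^2/2$ and $c^2 - c^3/2 \leq 16/27$.

The map is smooth in $\eta$ up to $\eta=0$. For small $\eta>0$ the symmetric fixed point persists and is positive, and we adjust $D = D(\eta)$ so that the critical multiplier stays equal to one. This gives (i) and (ii) for each fixed $t$ and all small $\eta$.

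In (iii), oddness follows from the symmetry. To prove independence, we compare the ratios $\dot\pi/\pi_0$ and $\zeta_0/\pi_0$ in the limit $\eta \to 0$. Stationarity reads
\begin{equation}
\label{eq:stationary}
\pi_m(x) = q_m(x) \sum_{z,y} \frac{\pi_m(z)}{b_{q_m}(z)}\, B(z;x,y)\, q_m(y) .
\end{equation}
The vector $\zeta_0$ satisfies the same equation at $m=0$, with a factor $2$ on the right. For $x \in \R$, let $\E_x$ be the expectation over $(z,y) \in \{-1,1\}^2$ with weights proportional to $B(z;x,y)$, at the value of $D$ found for $\eta=0$. As $\eta \to 0$, the sums in \eqref{eq:stationary} reduce to $z,y = \pm1$, where $\zeta_0(z)$ is proportional to $z$. With a suitable normalization of $\zeta_0$, we obtain
\[
\zeta_0(x)/\pi_0(x) \longrightarrow \E_x[z] .
\]
The point $q_m$ is fixed up to $O(m^3)$, and the normalizing factor in \eqref{eq:midparent} is even in $m$. Hence $\partial_m \log q_m(x) = \partial_m \log b_{q_m}(x)$ at $m=0$, and this tends to $2L'(2Dx)$. Differentiating \eqref{eq:stationary} now gives
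\[
\dot\pi(x)/\pi_0(x) \longrightarrow 2L'(2Dx) + \E_x[y] + \beta\, \E_x[z] .
\]
Here $\beta z$ is the limit of $\partial_m \log(\pi_m(z)/b_{q_m}(z))|_{m=0}$ for $z = \pm1$. The constant $\beta$ does not depend on $t$.

Suppose that for every $t > 1$, independence fails along a sequence $\eta \to 0$. Compare the two limits at $x=1$ and $x=t$, and note that $\E_1[z] > 0$. It follows that $2L'(2Dt) + \E_t[y]$ is a constant multiple of $\E_t[z]$ on $t>1$. But as $t \to \infty$,
\begin{gather*}
2L'(2Dt) = 2 + O(e^{-2Dt}), \qquad \E_t[z] = 1 + O(e^{-2Dt}), \\
\E_t[y] = -1 + \big(2e^{2D} + o(1)\big) e^{-2\gamma D t} .
\end{gather*}
The multiple would have to be one. Since $0<\gamma<1$, the term of order $e^{-2\gamma Dt}$ cannot cancel. This contradiction proves (iii) for some $t$ and all small $\eta$.
\end{proof}

We normalize $\zeta_m$ by $\zeta_m(\partial_m \log q_m) = 1$. This is possible because $\partial_m \log q_m|_{m=0}$ is, modulo constants, the corresponding right eigenvector. Note that $\zeta_m$ annihilates constants. By (iii), there are odd functions $\phi_{\rm in}$ and $\phi_{\rm out}$ on the four types with
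\begin{equation}
\label{eq:inout}
\zeta_0(\phi_{\rm in}) = 1, \qquad \zeta_0(\phi_{\rm out}) = 0, \qquad \dot\pi(\phi_{\rm out}) = 1 .
\end{equation}
By parity, $\pi_0(\phi_{\rm in}) = \pi_0(\phi_{\rm out}) = 0$.

\subsubsection*{Coupling the cells}

Take the product of $K$ cells with parameters $D + e_1, \ldots, D+e_K$. Give it the fitness $e^{V(z)} \prod_i f(z_i)$, where $V$ is a small function on the product set. This is again a midparent map.

For $V=0$ it preserves product distributions, and $A_q$ at a product distribution is the tensor product of the matrices of the cells. By Lemma \ref{lem:cell} (i), at $e = 0$ and $V=0$ the fixed point $q_0^{\otimes K}$ has the semisimple multiplier $1$ with multiplicity $K$. All other multipliers have modulus at most $1/2$. Hence there is an attracting centre manifold $\log q = P(m,e,V)$, of any finite smoothness, parameterized by the vector $m \in \R^K$ of means. Write the map on it as $\bar m = m + Q(m,e,V)$.

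Taylor coefficients of centre manifolds are unique. At $V=0$ we may therefore compute with the product of the centre manifolds of the cells, and $Q_i(m,e,0)$ has the expansion in Lemma \ref{lem:cell} (ii).

Now put $e=0$ and differentiate the invariance equation at $V=0$ in the direction of a function $V$. Since $Q(m,0,0) = O(|m|^3)$, we get
\[
D_mP \, \partial_V Q + \partial_V P = 2 \Big(\bigotimes_j A_{q_{m_j}}\Big) \partial_V P + V + O(|m|^3|V|) .
\]
Let $\Lambda_i(m)$ be the tensor product of $\zeta_{m_i}$ in the $i$-th factor and $\pi_{m_j}$ in the factors $j \neq i$. It is a left eigenvector of $2\bigotimes_j A_{q_{m_j}}$. Its eigenvalue is even in $m_i$, and so equals $1 + O(|m|^2)$. Moreover, $\Lambda_i(m)$ annihilates functions which do not depend on $z_i$. Applying it to the last equation yields
\begin{equation}
\label{eq:response}
\partial_V Q_i(m,0,0) = \Lambda_i(m)(V) + O(|m|^2 |V|) .
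\end{equation}
Consider $V = \phi_{\rm in}(z_i)\phi_{\rm out}(z_j)$ with $i \neq j$. By \eqref{eq:inout},
\[
\Lambda_i(m)(V) = m_j + O(|m|^2), \qquad \Lambda_j(m)(V) = \pi_{m_i}(\phi_{\rm in})\, \zeta_{m_j}(\phi_{\rm out}) = O(|m|^2),
\]
and all other $\Lambda_l(m)(V)$ vanish. Thus, to leading order, this term lets cell $j$ act on cell $i$ with no reaction in the other direction.

By Lemma \ref{lem:cubic}, the target is carried by a network \eqref{eq:network} with $c = c_3$. For small $\sigma>0$, set
\[
m = \sigma u, \qquad e_i = \frac{\sigma^2 J_{ii}}{c_1}, \qquad V = \sigma^2 \sum_{i\neq j} J_{ij}\, \phi_{\rm in}(z_i)\phi_{\rm out}(z_j) + \sigma^3 \sum_i b_i\, \phi_{\rm in}(z_i) .
\]
The terms of $Q$ which are quadratic in $(e,V)$ are $O(\sigma^4)$. By Lemma \ref{lem:cell} (ii) and \eqref{eq:response}, we conclude that
\[
\bar u = u + \sigma^2 \big(c_3 u^3 + Ju + b\big) + O(\sigma^3)
\]
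in $C^1$ on bounded sets. Lemma \ref{lem:transfer} with $\eps = \sigma^2$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:lift}}
\label{sub:lift}

Fix $\varrho$ with $\max\{(1+\lambda^2)/2,\, 25/32\} < \varrho < 1$, and note that $\lambda < \varrho$. Let $\delta$ be so small that every map $g$ within $\delta$ of $\Phi_X$ is a diffeomorphism with $\|(Dg)^{-1}\|^{-1} > \varrho^{1/\delta}$. Since $n \geq 1/\delta$ in Definition \ref{def:carry}, Remark \ref{rem:triangular} then applies to any additional directions which are contracted by the factor $\varrho$ at each step.

\subsubsection*{Step 1: Blocks}

We first work on a set $I$ of positions, divided into $K$ blocks of $N$ bits. For a string $x$, let $s(x) \in \R^K$ be the vector of its block sums divided by $\sqrt N$.

In case (ii) we use uniform crossover on $I$. In case (i) we group the blocks into two \textit{windows} and use the following idealized crossover. Each window is inherited whole, and the two windows come from different parents with probability $r = \chi/2$. We use the word \textit{mode} for the choice of mask in case (i), and for the decision whether to cross over in case (ii).

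Let $Z \subset \R^K$ be a finite set with a positive function $\hat f$, both to be specified. For each $z \in Z$ choose attainable values $z^N \to z$ of $s$, and call $\{x : s(x) = z^N\}$ the \textit{class} of $z$. Give the strings in this class the fitness $\hat f(z)$, and all strings outside the classes the fitness zero. We study
\[
\hat G := \mathcal F \circ \mathcal R
\]
on distributions supported on the classes. This map commutes with the group $\Gamma$ of permutations within blocks. It therefore preserves the distributions which are uniform on each class. On these it acts by
\begin{equation}
\label{eq:classes}
\bar q(z) \propto \hat f(z) \sum_{x,y \in Z} T_N(z;x,y)\, q(x) q(y) ,
\end{equation}
where $T_N(z;x,y)$ is the probability that uniformly drawn parents from the classes of $x$ and $y$ have a child in the class of $z$.

\subsubsection*{Step 2: The limit of long blocks}

Given the parents and the mode, the bits of the child are independent, with means in $[-\lambda,\lambda]$. The local limit theorem \cite[Chapter VII]{Petrov} therefore applies uniformly to each block sum $S$. For $j \equiv N \pmod 2$ it gives
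\[
\mathbb P(S = j) = \frac{2}{\sqrt{2\pi \operatorname{Var} S}} \exp\Big(-\frac{(j - \E S)^2}{2\operatorname{Var} S}\Big) + o(N^{-1/2}) .
\]
If a block with scaled sum $s$ is inherited whole, then $S/\sqrt N$ has mean $\lambda s$ and variance $1-\lambda^2$. Under uniform crossover of blocks with scaled sums $s$ and $s'$, the mean is $\lambda(s+s')/2$. The variance tends in probability to $v := 1 - \lambda^2/2$, because the parents agree in asymptotically half of the positions. Thus $(\sqrt N/2)^K T_N$ converges to the corresponding mixture of Gaussian densities, and the maps \eqref{eq:classes} converge in $C^1$.

\textit{Case (i).} Affinely independent points lie on a sphere. After a translation and a scaling, each of the given Gaussian matrices therefore has entries
\[
\exp\Big(- \frac{\lambda |s - s'|^2}{2(1-\lambda^2)}\Big) = \text{const} \cdot \exp\Big(- \frac{|s' - \lambda s|^2}{2(1-\lambda^2)}\Big) ,
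\]
where $s,s'$ range over a set of points of equal norm. Let $Z$ be the product of these two sets, one for each window, and let $\hat f = f$. The limit of \eqref{eq:classes} is then the given two-locus map.

\textit{Case (ii).} Represent each type $z$ of the given midparent map by the point $(\sqrt{2v/\lambda}\, z, \tau)$, where the last coordinate $\tau$ is common to all types. Relative to the Gaussian term with crossover, the term without crossover has a factor
\[
\exp\Big( -\frac{(1-\lambda)^2\tau^2}{2}\Big(\frac1{1-\lambda^2} - \frac1v\Big)\Big) ,
\]
which tends to zero as $\tau \to \infty$. The term with crossover is a constant multiple of
\[
g_1(z)\, g_2(x)\, g_2(y)\, e^{z\cdot x + z\cdot y - (\lambda/2) x \cdot y}, \qquad g_1(z) = e^{-|z|^2/\lambda}, \quad g_2(x) = e^{-\lambda |x|^2/4} .
\]
Put $\hat f = f/(g_1g_2)$, and use the coordinates $\tilde q \propto g_2 q$. Letting $N \to \infty$ and then $\tau \to \infty$, we obtain the given midparent map.

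In both cases, (P) shows that \eqref{eq:classes} carries the target for all large $N$. In case (ii) we fix a large $\tau$ first.

\subsubsection*{Step 3: Contraction within classes}

The remaining tangent vectors at a $\Gamma$-invariant distribution $q$ have the form $qh$, where $h$ has mean zero on each class. The derivative of $\hat G$ maps $qh$ to $\bar q \bar h$, where
\begin{equation}
\label{eq:posterior}
\bar h(z) = \E\big[h(x) + h(y) \,\big|\, \text{the child is } z\big] .
\end{equation}
In this step, $x$, $y$ and $z$ denote strings.

For a multi-index $\mathbf k$, let $\mathcal H_{\mathbf k}$ be the span of the products $\prod (x_a - x_b)/2$ over disjoint pairs $\{a,b\}$, with $k_j$ pairs in block $j$. These spaces are absolutely irreducible and pairwise inequivalent representations of $\Gamma$. The space of functions on a class is the direct sum of those $\mathcal H_{\mathbf k}$ which do not vanish on it. This is the classical decomposition of functions on a slice of the cube; see \cite{Filmus}.

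It suffices to consider $h$ given on each class by an element of one fixed $\mathcal H_{\mathbf k}$ with $\mathbf k \neq 0$. Let $\|h\|$ be the largest norm of these elements, for a fixed norm on $\mathcal H_{\mathbf k}$. In \eqref{eq:posterior}, condition also on the mode and on the classes of the parents. Their conditional probabilities depend only on the class of $z$. By Schur's lemma, there are scalars $c,c'$ such that
\[
\E[P(x) \mid z] = cP(z), \qquad \E[P(y)\mid z] = c'P(z) \qquad \text{for all } P \in \mathcal H_{\mathbf k} .
\]
To obtain $\|\bar h\| \leq \varrho \|h\|$, we need only show that $|c| + |c'| \leq \varrho$. We evaluate $c$ and $c'$ on one of the spanning products $P$ and a string $z$ with $z_a=1$ and $z_b=-1$ on each pair. If the class of the child contains no such string, then $\mathcal H_{\mathbf k}$ vanishes on it and there is nothing to prove.

The conditioned law can be produced by starting from parents with independent uniform bits, and then conditioning on all block sums of $x$, $y$ and $z$. By Step 2, this event has probability of order $N^{-3K/2}$. A fixed deviation of the empirical distribution of the triples $(x_i,y_i,z_i)$ in a block has exponentially small probability, so it remains negligible after conditioning. By exchangeability, any bounded number of bits of a parent, given $z$, are therefore asymptotically independent. Each of them agrees with the corresponding bit of $z$ with limiting probability $(1+\lambda)/2$ if the parent supplies the whole block, and $(1+\lambda/2)/2$ under uniform crossover. There are three cases.
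\begin{itemize}
\item Blocks are inherited whole. Choose a pair $\{a,b\}$ of $P$. The parent which does not supply its block has coefficient zero. For the other parent, say $x$, we have $|c| \leq \mathbb P(x_a \neq x_b \mid z) \to (1+\lambda^2)/2$.
\item Uniform crossover occurs and $P$ has one pair. Then $c, c' \to \lambda/2$.
\item Uniform crossover occurs and $P$ has at least two pairs. Then $P(x) = 0$ unless $x$ has unequal bits on each of two chosen pairs. Hence, uniformly in $\mathbf k$,
\[
|c|, |c'| \leq \Big(\frac{1 + \lambda^2/4}{2}\Big)^2 + o(1) \leq \frac{25}{64} + o(1) .
\]
\end{itemize}
In each case $|c|+|c'| \leq \varrho$ for large $N$. Fix such an $N$. By Remark \ref{rem:triangular}, $\hat G$ carries the target, on a manifold $\Sigma$.

Since $\mathcal F \circ \mathcal R$ is a diffeomorphism of $\Sigma$, the map $\mathcal R$ embeds $\Sigma$, and it conjugates $\hat G|_\Sigma$ to $G|_{\mathcal R(\Sigma)}$. The identity $G^{n+1} = \mathcal R \circ \hat G^n \circ \mathcal F$ shows that $\mathcal R(\Sigma)$ is normally attracting. It lies in the open simplex because $\mu>0$. So $G$ carries the target on strings indexed by $I$.

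\subsubsection*{Step 4: Longer strings}

Let $\ell$ be large, regard $I$ as a subset of $\{1,\ldots,\ell\}$, and let the fitness depend only on the bits in $I$. The distributions $p_I \otimes \text{uniform}$ form an invariant set. On it, $p_I$ evolves by the SGA on $I$ with the mask $W \cap I$.

For uniform crossover, this is the map already treated. For $k$-point crossover, place the two windows on consecutive positions starting at $1$ and at $\lfloor \ell/2 \rfloor$. As $\ell \to \infty$, the probability of a cut inside a window tends to zero. The probability of an odd number of cuts between the windows tends to $\chi/2$. So the map on $I$ converges in $C^1$ to the idealized one, and by (P) it carries the target for all large $\ell$.

The complementary tangent directions are spanned by the vectors $p(x)\, h(x_I) \prod_{i \in E} x_i$, where $E$ is a non-empty set of positions outside $I$. We follow such a vector through one step.
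\begin{itemize}
\item Selection leaves $h$ unchanged.
\item For a given mask, the variation of a parent contributes only if that parent supplies all of $E$. At most one parent does so, and hence crossover does not increase $\|h\|_\infty$.
\item Mutation averages $h$ and multiplies it by $\lambda^{|E|}$.
\end{itemize}
These directions are therefore contracted by the factor $\lambda<\varrho$, and $G$ carries the target. Finally, by (P) we may add a small positive constant to the fitness. \qed

\subsection{Proof of the main results}
\label{sub:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may decrease $\delta$. Since $\chi/2 \in (0,1]$ and $\lambda/2 \in (0,1/2)$, Propositions \ref{prop:twolocus} and \ref{prop:midparent} supply the hypothesis of Proposition \ref{prop:lift}. Openness follows from (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:focused}]
If $\mu = 1/2$, then $G$ is constant. If $\chi=0$, then $G$ is the normalized action of a strictly positive matrix, and all orbits converge by the Perron--Frobenius theorem.

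Otherwise, apply Theorem \ref{thm:main} with $M = \R/\mathbb Z$, $X \equiv 1/2$ and $\delta<1/4$. On the resulting circle, $G^n$ is within $\delta$ of a half turn, so $G$ has no fixed point there. If an orbit in the basin converged, its limit would be a fixed point on the circle.
\end{proof}

\section{Applications}
\label{sec:applications}

In this section the crossover rule and the rates $\mu \in (0,1/2)$ and $\chi \in (0,1]$ are fixed, and $\ell$ is sufficiently large.

\subsection{Chaotic attractors}

\begin{corollary}
For a non-empty open set of fitness functions, $G$ has an attracting invariant three-manifold on which it has positive topological entropy, and on which every orbit has an exponentially expanding tangent direction.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, let $X$ generate the geodesic flow of a closed hyperbolic surface. Every diffeomorphism which is $C^1$-close to $\Phi_X$ has a uniformly expanding strong unstable foliation \cite{HPS}. This gives the expanding direction. It also gives exponentially many separated orbits starting in one unstable arc, and hence positive entropy. Both properties pass from $G^n$ to $G$.
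\end{proof}

\subsection{Finite populations}

With population size $n$, the algorithm is the Markov chain in which $P_{t+1}$ is the empirical distribution of $n$ independent samples from $G(P_t)$ \cite{NV}. Its metastable regimes need not be associated with fixed points.

\begin{corollary}
For each fitness function in Theorem \ref{thm:focused}, there are constants $c,C>0$ and a compact neighbourhood $U$ of the invariant circle such that $U$ contains no fixed point of $G$, and
\[
\mathbb P\big(P_t \in U \text{ for all } t \leq e^{cn}\big) \geq 1 - Ce^{-cn} \qquad \text{whenever } P_0 \in U .
\]
\end{corollary}

\begin{proof}
Choose a small compact neighbourhood $U$ of the circle with $G(U) \subset \operatorname{int} U$. By Hoeffding's inequality, the probability of leaving $U$ in one step is at most $Ce^{-2cn}$ for suitable constants. Sum this bound over $t \leq e^{cn}$.
\end{proof}

\section{Outlook}
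\label{sec:outlook}

No choice of non-trivial rates, and none of the standard crossover operators, guarantees convergence of the simple genetic algorithm. Results which assume that $G$ is focused therefore need a restriction on the fitness function or on the string length.

Several questions remain. Our construction takes a sequence of limits and gives no useful bound on $\ell_0$, so the shortest strings which admit an attracting cycle are unknown. The rates are fixed before the length, so the common scaling $\mu = 1/\ell$ is not covered. The attractors are local, and we do not know whether almost every initial population can fail to converge. Finally, the proofs use proportional selection with large fitness ratios, and they do not apply to tournament or ranking selection.

\end{document}
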